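\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\F}{\mathbb{F}}
\begin{document}

\title{A short proof that vectorial dual-bent functions yield partial difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $F: V_n\rightarrow \F_{p^s}$ be an even vectorial dual-bent function with $F(0)=0$ whose components are weakly regular with a common sign. The duals of the components determine a permutation $\sigma$ of $\F_{p^s}^*$. In \cite{WF}, Wang and Fu showed that unions of cosets of a subgroup $H$ of $\F_{p^s}^*$ have partial difference sets as preimages in two situations: when $\sigma$ fixes each coset, and when $\sigma$ permutes the cosets and the index of $H$ is semiprimitive. We give one short, self-contained proof of both statements, with all parameters. The preimage of a set $A$ is a partial difference set as soon as $\sigma$ carries the Fourier transform of $A$ to that of some set $B$. In the first situation $B=A$. In the second, $B$ exists because all Gaussian periods but one are equal, which we derive from a congruence and the triangle inequality. We also include a brief proof of the theorem of Wang and Fu on $l$-forms.
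\end{abstract}

\section{Introduction}
\label{sec:1}
We fix an odd prime $p$, a power $q=p^s$ and the root of unity $\zeta_p=e^{2\pi\sqrt{-1}/p}$. The symbol $V_n$ stands for an $\F_p$-vector space of dimension $n\geq 1$ with a non-degenerate inner product $\langle\cdot,\cdot\rangle_n$. We write $\psi(y)=\zeta_p^{Tr_1^s(y)}$ for $y\in\F_q$, where $Tr_1^s$ is the absolute trace. The indicator function of a set $A$ is $\delta_A$, and $\delta_0=\delta_{\{0\}}$.

A function $f: V_n\rightarrow\F_p$ is bent when all its Walsh coefficients
\begin{equation*}
W_f(u)=\sum_{x\in V_n}\zeta_p^{f(x)-\langle u,x\rangle_n},\quad u\in V_n,
\end{equation*}
have modulus $p^{n/2}$. It is weakly regular bent when $W_f(u)=\varepsilon_f p^{n/2}\zeta_p^{f^*(u)}$ for a constant $\varepsilon_f\in\{\pm1,\pm\sqrt{-1}\}$ and a function $f^*: V_n\rightarrow\F_p$, its dual. The components of $F: V_n\rightarrow\F_q$ are the functions $F_c=Tr_1^s(cF)$, $c\in\F_q^*$, and $F$ is vectorial bent when all of them are bent. Following \cite{CMP18}, such an $F$ is vectorial dual-bent when $(F_c)^*=G_{\sigma(c)}$ for all $c\in\F_q^*$, with $G: V_n\rightarrow\F_q$ vectorial bent and $\sigma$ a permutation of $\F_q^*$. Only weakly regular components occur in this paper.

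Let $D$ be a set of $k$ elements in an abelian group of order $v$, and let $d(z)$ count the pairs $(x,y)\in D\times D$ with $x-y=z$. One calls $D$ a $(v,k,\lambda,\mu)$ partial difference set if, for $z\neq0$, $d(z)$ equals $\lambda$ on $D$ and $\mu$ off $D$. The empty set is allowed. See \cite{Ma} for background.

Tan, Pott and Feng \cite{TPF} obtained partial difference sets from ternary weakly regular bent functions. Feng, Wen, Xiang and Yin \cite{FWXY} passed to all odd primes. They also treated the preimages of semiprimitive cyclotomic classes under quadratic forms, and pointed out that uniform cyclotomy is the essence of that construction. Momihara and Xiang \cite{MX} generalized it further, again for quadratic forms. Vectorial dual-bent functions entered the subject in \cite{CM,CMP21}. The general result that we reprove is due to Wang and Fu \cite[Theorems 2--4]{WF}. Later work has turned to association schemes: see \cite{WFWY,Pelen} and the results of Anbar, Kalayc\i, Meidl and \"Ozbudak described there.

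The closest earlier proofs are those in \cite{WF} and \cite{FWXY}. Both quote the explicit formula for semiprimitive Gaussian periods, which has two cases, and carry each case through a character computation. In \cite{WF}, each case splits again according to whether the vectorial dual vanishes. Single cosets, unions of cosets and unions containing $0$ are then handled in turn, with the help of two results of \cite{CMP21} and the character criterion of \cite{Ma}.

In this paper, we replace these computations by one use of Fourier inversion. The periods are never substituted into a character sum, because the two inverse transforms involved can be compared term by term. It is then enough to know that one period is exceptional, without knowing which one or what its value is, and we prove this directly. The proof uses only the orthogonality of characters and the fact that a rational algebraic integer is an integer. The theorems themselves are not new.

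Section 2 states the results to be proved and fixes the Fourier notation. Section 3 deals with Gaussian periods. Section 4 contains the proof of the main theorem, followed by the result on $l$-forms. Section 5 is a summary.

\section{Preliminaries}
\label{sec:2}
In this section, we recall the setting and the results of \cite{WF}. The standing hypothesis is the following.

\medskip
\noindent\textbf{Condition C.} The integer $n$ is even, and $F: V_n\rightarrow\F_q$ is vectorial dual-bent with $F(0)=0$ and $F(-x)=F(x)$. All components are weakly regular, with $\varepsilon_{F_c}=\varepsilon\in\{\pm1\}$ independent of $c$.
\medskip

Given such an $F$, we fix $G$ and $\sigma$ as in Section 1 and put $N=\varepsilon p^{n/2}$. Thus $N$ is an odd integer, $N^2=p^n$, and
\begin{equation}\label{eq:walsh}
W_{F_c}(u)=N\psi(\sigma(c)G(u)),\quad c\in\F_q^*,\ u\in V_n.
\end{equation}
We extend $\sigma$ to $\F_q$ by $\sigma(0)=0$. For $A\subseteq\F_q$ and $l\geq1$, let
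\begin{equation*}
D_A^F=\{x\in V_n\setminus\{0\}: F(x)\in A\},\qquad H_l=\{y^l: y\in\F_q^*\}.
\end{equation*}
The next proposition collects Theorems 2, 3 and 4 of \cite{WF}. It is our target, and it is not used in any proof below.

\begin{proposition}[\cite{WF}]\label{prop:target}
Let $F$ satisfy Condition C, and let $H$ be a subgroup of $\F_q^*$. Assume one of the following:

\emph{(i)} $\sigma$ is the identity and $H=\{1\}$;

\emph{(ii)} $H=H_l$ and $\sigma^{-1}(c)H=cH$ for all $c\in\F_q^*$;

\emph{(iii)} $H=H_t$ and $\sigma$ maps each coset of $H$ onto a coset, where $t\geq2$, $j$ is the least positive integer with $t\mid p^j+1$, and $2j\mid s$.

\noindent Let $A$ be a union of cosets of $H$, possibly together with $0$. Put $M=|A|$ and $m_0=\delta_A(0)$. Then $D_A^F$ is a $(p^n,k,\lambda,\mu)$ partial difference set with
\begin{equation}\label{eq:old}
\begin{split}
k&=Mp^{n-s}+\varepsilon p^{\frac n2-s}(m_0p^s-M)-m_0,\\
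\lambda&=M^2p^{n-2s}+\varepsilon p^{\frac n2-s}\bigl(p^s+(2m_0-3)M\bigr)-2m_0,\\
\mu&=M^2p^{n-2s}+\varepsilon p^{\frac n2-s}(2m_0-1)M.
\end{split}
\end{equation}
\end{proposition}

The formulas printed in \cite{WF} arise on writing $M=m_1|H|+m_0$, where $m_1$ is the number of cosets in $A$.

For $A\subseteq\F_q$ and $D\subseteq V_n$, we use the Fourier transforms
\begin{equation*}
\widehat A(c)=\sum_{y\in A}\psi(-cy),\qquad \widehat D(u)=\sum_{x\in D}\zeta_p^{-\langle u,x\rangle_n}.
\end{equation*}
By orthogonality, a function on $\F_q$ or $V_n$ is determined by its transform. In particular,
\begin{equation}\label{eq:inv}
\delta_A(y)=\frac1q\sum_{c\in\F_q}\widehat A(c)\psi(cy).
\end{equation}
If $H$ is a subgroup of $\F_q^*$ and $HA=A$, then $\widehat A$ is constant on each coset of $H$. The values of $\widehat H$ on these cosets are the Gaussian periods of $H$.

\section{Gaussian periods in the semiprimitive case}
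\label{sec:3}
In this section, we prove the one arithmetic fact that we need. It is classical: it goes back to Stickelberger's evaluation of semiprimitive Gauss sums, and it is the uniform cyclotomy of Baumert, Mills and Ward \cite{BMW}. The observation that these Gauss sums are real is the standard one (see \cite{BEW}), and combining a congruence with a size bound is a familiar device. Arranged as below, they make it unnecessary to find the sign of any Gauss sum. For a different short approach, through cliques in generalized Paley graphs, see \cite{Yip}.

\begin{lemma}\label{lem:periods}
Let $t\geq2$, $t\mid p^j+1$ and $2j\mid s$, and let $H$ be the subgroup of index $t$ in $\F_q^*$. Then there is a coset $C$ of $H$ such that $\widehat H$ is constant on $\F_q^*\setminus C$.
\end{lemma}
\begin{proof}
Put $\rho=(-p^j)^{s/(2j)}$, so that $\rho^2=q$ and $\rho\equiv1\pmod t$. Since $t(p-1)$ divides $p^{2j}-1$, and hence $q-1$, we have $\F_p^*\subseteq H$. The sum of $\psi$ over a coset of $\F_p^*$ is $p-1$ or $-1$, so $\widehat H$ takes integer values.

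Let $X$ be the set of the $t-1$ nontrivial characters of $\F_q^*$ that are trivial on $H$. For $\chi\in X$, the Gauss sum $g(\chi)=\sum_{y\neq0}\chi(y)\psi(-y)$ satisfies
\begin{equation*}
|g(\chi)|^2=\sum_{z\neq0}\chi(z)\sum_{y\neq0}\psi((1-z)y)=q.
\end{equation*}
The substitution $y\mapsto-y^{p^j}$ conjugates both $\psi$ and $\chi$, because $\chi(-1)=1$ and $p^j\equiv-1\pmod t$. So $g(\chi)$ is real, and $g(\chi)=\pm\rho$. As $t\delta_H=1+\sum_{\chi\in X}\chi$ on $\F_q^*$, we obtain, for $c\neq0$,
\begin{equation*}
m(c):=\frac{1+t\widehat H(c)}{\rho}=\sum_{\chi\in X}\frac{g(\chi)}{\rho}\,\overline{\chi(c)}.
\end{equation*}
The middle expression is rational and the last is a sum of $t-1$ roots of unity. Hence $m(c)$ is an integer with $|m(c)|\leq t-1$. Moreover $m(c)\equiv\rho\,m(c)\equiv1\pmod t$, so $m(c)\in\{1,1-t\}$. Each $\chi\in X$ sums to $0$ over the $t$ cosets of $H$, and therefore so does $m$. Thus $m=1-t$ on exactly one coset and $m=1$ on the others.
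\qed
\end{proof}

\section{A unified proof for vectorial dual-bent functions and partial difference sets}
\label{sec:4}
In this section, we prove Proposition~\ref{prop:target}. We call $B\subseteq\F_q$ a \emph{partner} of $A\subseteq\F_q$ if
\begin{equation}\label{eq:partner}
\widehat A(c)=\widehat B(\sigma(c))\quad\text{for all }c\in\F_q.
\end{equation}
This notion is in the spirit of the dual partitions used for translation association schemes. It isolates the change of variables made in the proof of \cite[Theorem 3]{WF}, where in effect $B=A$. Allowing $B\neq A$ brings the semiprimitive case under the same argument.

\begin{proposition}\label{prop:partner}
Let $F$ satisfy Condition C, and suppose that $A\subseteq\F_q$ has a partner. Then $D_A^F$ is a partial difference set with parameters
\begin{equation}\label{eq:new}
\bigl(N^2,\ R(N-1),\ N+R^2-3R,\ R^2-R\bigr),\qquad R=\frac{N|A|}{q}+\delta_A(0).
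\end{equation}
\end{proposition}
\begin{proof}
We first check that $G(0)=0$, a fact also found in \cite{CMP21}. Let $c\neq0$ and $\omega=\psi(\sigma(c)G(0))$. Pairing $x$ with $-x$ gives $N\omega=W_{F_c}(0)\equiv1$ modulo $2\mathbb Z[\zeta_p]$, so $\omega\equiv1$. Then $1+\omega+\dots+\omega^{p-1}\equiv p\not\equiv0$, which forces $\omega=1$. This holds for every $c\neq0$, whence $G(0)=0$.

Let $B$ be a partner of $A$ and write $D=D_A^F$. Taking $c=0$ in (\ref{eq:partner}) gives $|B|=|A|$, and summing (\ref{eq:partner}) over $c$ gives $\delta_B(0)=\delta_A(0)$. Expand $\delta_A(F(x))$ by (\ref{eq:inv}), apply (\ref{eq:walsh}) and (\ref{eq:partner}), and then use (\ref{eq:inv}) for $B$:
\begin{equation*}
\begin{split}
\widehat D(u)+\delta_A(0)
&=\frac{|A|}{q}N^2\delta_0(u)+\frac1q\sum_{c\neq0}\widehat A(c)W_{F_c}(u)\\
&=\frac{|A|}{q}N^2\delta_0(u)+\frac Nq\sum_{c\neq0}\widehat B(\sigma(c))\psi(\sigma(c)G(u))\\
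&=\frac{|A|}{q}N^2\delta_0(u)+N\delta_B(G(u))-\frac{N|A|}{q}.
\end{split}
\end{equation*}
Thus $\widehat D(u)+R\in\{0,N\}$ for $u\neq0$, while $\widehat D(0)+R=NR$. In particular $|D|=R(N-1)$, and for every $u$,
\begin{equation*}
\bigl(\widehat D(u)+R\bigr)\bigl(\widehat D(u)+R-N\bigr)=(R^2-R)N^2\delta_0(u).
\end{equation*}
Since $D=-D$, the Fourier transform of the difference count $d$ is $\widehat D^{\,2}$. Inverting the last identity therefore gives
\begin{equation*}
d(z)=R^2-R+(N-2R)\delta_D(z)\quad\text{for }z\neq0,
\end{equation*}
as required.
\qed
\end{proof}

The main theorem now amounts to naming a partner.

\begin{theorem}\label{thm:main}
Let $F$ satisfy Condition C, and let $H$ be a subgroup of index $t$ in $\F_q^*$. Assume that

\emph{(a)} $\sigma$ fixes every coset of $H$, or

\emph{(b)} $\sigma$ permutes the cosets of $H$, $t\geq2$, and $t\mid p^j+1$ for some positive integer $j$ with $2j\mid s$.

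\noindent Then for every $A\subseteq\F_q$ with $HA=A$, the set $D_A^F$ is a partial difference set with the parameters \emph{(\ref{eq:new})}.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:partner}, it suffices to find a partner of $A$.

(a) Since $\widehat A$ is constant on cosets, $A$ is its own partner.

(b) Take $C$ from Lemma~\ref{lem:periods}. For $c\neq0$, the value $\widehat{\beta H}(c)=\widehat H(\beta c)$ depends only on whether $\beta c\in C$. Define a permutation $\beta H\mapsto\beta'H$ of the cosets by $\sigma(\beta^{-1}C)=\beta'^{-1}C$. Then $\beta c\in C$ if and only if $\beta'\sigma(c)\in C$, so $\beta'H$ is a partner of $\beta H$; at $c=0$, both sides of (\ref{eq:partner}) equal $|H|$. The set $\{0\}$ is its own partner. As (\ref{eq:partner}) is additive over disjoint unions, replacing each coset $\beta H\subseteq A$ by $\beta'H$ gives a partner of $A$.
\qed
\end{proof}

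\begin{remark}\label{rem:full}
Theorem~\ref{thm:main} contains all of Proposition~\ref{prop:target}. Hypotheses (i) and (ii) imply (a), and (iii) implies (b). Substituting $R=\varepsilon p^{\frac n2-s}M+m_0$ into (\ref{eq:new}) and using $m_0^2=m_0$ gives (\ref{eq:old}). The two special cases singled out in \cite{WF} also fall under (a). If $\sigma$ preserves the squares, it fixes both cosets of $H_2$; this is \cite[Corollary 2]{WF}. If $\sigma^{-1}(c)=c^{-r}$ and $\gcd(l,q-1)\mid 1+r$, then $c/\sigma^{-1}(c)=c^{1+r}\in H_l$; this is the last assertion of \cite[Theorem 3]{WF}.
\end{remark}

The partner can differ from the set itself, even for a very small field.

\begin{example}
Let $q=9$ and $F(x,y)=xy$ on $\F_9\times\F_9$. Then $W_{F_c}(u_1,u_2)=9\psi(-u_1u_2/c)$, so $N=9$ and $\sigma(c)=c^{-1}$. The subgroup $H=\{\pm1\}$ has index $4=3+1$, and its exceptional coset is $C=\{c: c^2=-1\}=C^{-1}$. The partner of $\beta H$ is $\beta^{-1}H$, which differs from $\beta H$ when $\beta$ is a non-square. Here $R=2$, so $\{(x,y): xy=\pm\beta\}$ is an $(81,16,7,2)$ partial difference set for each $\beta\neq0$.
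\end{example}

We finish with \cite[Theorem 5]{WF}, which is independent of the results above. Recall that $f: V_n\rightarrow\F_p$ is an $l$-form if $f(bx)=b^lf(x)$ for all $b\in\F_p^*$ and $x\in V_n$. The use of Galois conjugation is taken from \cite{WF}. For even $n$, Pelen \cite[Section 2.1]{Pelen} has already shortened that proof by noting that the scaling factor of $f^*$ is multiplicative. The variant below applies his observation to $f$ itself and covers every $n$.

\begin{theorem}\label{thm:forms}
If a weakly regular bent function $f: V_n\rightarrow\F_p$ is vectorial dual-bent, then it is an $l$-form for some $1\leq l\leq p-1$ with $\gcd(l-1,p-1)=1$.
\end{theorem}
\begin{proof}
Write $W_f=w\zeta_p^{f^*}$, where $w\in\mathbb Q(\zeta_p)$ and $w^2=\pm p^n$. For $b\in\F_p^*$, let $\phi_b$ be the automorphism of $\mathbb Q(\zeta_p)$ with $\phi_b(\zeta_p)=\zeta_p^b$, so that $\phi_b(w)=\pm w$. After rescaling $\sigma$, we have $(cf)^*=\sigma(c)f^*$ for all $c\in\F_p^*$. Put $(T_bf)(x)=bf(x/b)$. Then
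\begin{equation*}
\begin{split}
W_{T_bf}(u)&=\phi_b(W_f(u))=\phi_b(w)\zeta_p^{bf^*(u)},\\
W_{cf}(u)&=\phi_c(W_f(u/c))=\phi_c(w)\zeta_p^{\sigma(c)f^*(u)}.
\end{split}
\end{equation*}
For $c=\sigma^{-1}(b)$ these transforms agree up to a constant sign, so $\zeta_p^{T_bf}=\pm\zeta_p^{cf}$. As $-1$ is not a power of $\zeta_p$, we get $T_bf=\sigma^{-1}(b)f$. The operators $T_b$ are linear, $T_bT_{b'}=T_{bb'}$ and $f\neq0$, so the bijection $\sigma^{-1}$ is multiplicative. Hence $\sigma^{-1}(b)=b^e$ with $\gcd(e,p-1)=1$. It follows that $f(bx)=b^{1-e}f(x)$, and we take $l\equiv1-e\pmod{p-1}$.
\qed
\end{proof}

\section{Conclusion}
\label{sec:5}
We have reproved the results of Wang and Fu on preimage sets of vectorial dual-bent functions, in their full generality.

(1) One Fourier inversion shows that any set with a partner has a partial difference set as its preimage, and it gives the parameters in a single formula (Proposition~\ref{prop:partner}).

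(2) A union of cosets is its own partner when $\sigma$ fixes the cosets. In the semiprimitive case a partner is obtained by relabelling the cosets (Theorem~\ref{thm:main}). This needs only the existence of one exceptional period (Lemma~\ref{lem:periods}).

(3) The $l$-form theorem follows by comparing two Walsh transforms (Theorem~\ref{thm:forms}).

\end{document}
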